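# One-dimensional ∞-categories and the Stallings–Swan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an ∞-category has cohomological dimension at most one if and only if its idempotent completion arises from the free category on a graph by a sequence of localizations. As an application, we determine all shapes for which homotopy coherent diagrams are classified by their underlying homotopy commutative diagrams.

## 0 Introduction

A presentation of an ∞-category as a colimit describes the functors out of it, but says little about its mapping anima. Even a pushout of 1-categories tends to acquire higher homotopy. For pushouts along fully faithful functors, this is made explicit by Haine, Ramzi, and Steinebrunner [HRS]. For the same reason, a presentation of a 1-category usually needs additional higher cells before it is valid in $\mathrm{Cat}_\infty$. These cells are the coherences that distinguish a diagram in an ∞-category $\mathcal E$ from a diagram in its homotopy category $h\mathcal E$.

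In this article, we determine exactly when coherences can be ignored. Call an ∞-category *one-dimensional* if it is equivalent to the colimit of a sequence of localizations
$$\mathcal F\longrightarrow \mathcal F[W_0^{-1}]\longrightarrow \mathcal F[W_0^{-1}][W_1^{-1}]\longrightarrow\cdots,$$
where $\mathcal F$ is the free category on a directed graph. Such an ∞-category is assembled by pushouts along $\emptyset\to[0]$, $\partial[1]\to[1]$, and $[1]\to[0]$. Examples include free groups, the walking retraction, the category $\Delta_{\le1}$, and the bicyclic monoid $\langle a,b\mid ab=1\rangle$.

Our main result detects the existence of such a presentation cohomologically. Write $\operatorname{cd}\mathcal C\le1$ if the twisted arrow ∞-category $\mathrm{Tw}(\mathcal C)$ has no cohomology in degrees $\ge2$, with coefficients in any functor $\mathrm{Tw}(\mathcal C)\to\mathrm{Ab}$.

**Theorem 0.1.** *Let $\mathcal C$ be a small ∞-category.*

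1. *If $\operatorname{cd}\mathcal C\le1$, then $\mathcal C$ is a 1-category.*
2. *$\mathcal C$ is one-dimensional if and only if $\mathcal C$ is idempotent complete and $\operatorname{cd}\mathcal C\le1$.*
3. *$\operatorname{cd}\mathcal C\le1$ if and only if the idempotent completion of $\mathcal C$ is one-dimensional.*

No finiteness or cancellation hypotheses are made. For a group, this is the theorem of Stallings and Swan that groups of cohomological dimension one are free [St, Sw]. We use their theorem as an input, together with its refinement by Dicks and Dunwoody [DD]. A single localization does not suffice in general (Proposition 6.5).

The proof has two parts. First, the vanishing of $H^2$ produces a flow through the category of factorizations of each morphism. Counting arguments with this flow show that mapping anima are discrete and give normal forms for morphisms. All relations turn out to say that some word equals an isomorphism. These relations might refer to one another circularly. In the second part, we use $H^2$ again to order them so that each one merely inverts a morphism.

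Our principal application concerns the functor
$$\mathrm{dia}_{\mathcal E}\colon h\mathrm{Fun}(\mathcal I,\mathcal E)\longrightarrow\mathrm{Fun}(\mathcal I,h\mathcal E).$$

**Theorem 0.2.** *The following are equivalent for a small 1-category $\mathcal I$:*

1. *$\mathcal I$ is one-dimensional.*
2. *For every ∞-category $\mathcal E$, the functor $\mathrm{dia}_{\mathcal E}$ is full and essentially surjective.*
3. *For every ∞-category $\mathcal E$, the functor $\mathrm{dia}_{\mathcal E}$ is bijective on isomorphism classes.*

*Moreover, $\mathrm{dia}_{\mathcal E}$ is full for all $\mathcal E$ if and only if it is injective on isomorphism classes for all $\mathcal E$, if and only if the idempotent completion of $\mathcal I$ is one-dimensional.*

### 0.1 Related work

Sufficient conditions for a 1-categorical colimit or presentation to be valid in $\mathrm{Cat}_\infty$ are given in [HORR], [HRS], and [Hen]. Theorem 0.1 goes in the other direction, since it produces a presentation from an invariant. For 1-categories this invariant is Baues–Wirsching cohomology [BW]. In general it is a shift of Quillen cohomology [HNP].

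Mitchell showed that free categories have Hochschild dimension at most one [Mi], and Cheng, Wu, and Mitchell showed that this bound survives localization [CWM]. Baues and Wirsching proved both statements for their cohomology [BW, §6]. Beyond groups, Cheng proved a converse for skeletal categories without nonidentity endomorphisms [Ch]; see [CW] for related results on monoid rings. We know of no earlier converse for arbitrary categories.

Several steps adapt known ideas. Lemma 2.2(2) includes Levi's equidivisibility property; see [LW] for its role in recognizing free categories. Proposition 2.5 adapts Laudal's description of categories of cohomological dimension zero [La]. The normal forms of Section 3 resemble those of Adjan, Makanin, and Zhang for special monoids [Zh, GS], where the presentation is given from the start.

For finite free categories, condition (2) of Theorem 0.2 is one of Heller's axioms for homotopy theories [Hel]. The existence of lifts without uniqueness is a two-dimensional problem, studied by obstruction theory in [DKS]. We do not classify the shapes with that weaker property.

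### 0.2 Linear overview

Section 1 collects formal properties of cohomology. In Section 2, we analyze categories of factorizations and prove Theorem 0.1(1). Section 3 establishes normal forms, and Section 4 turns them into a one-dimensional presentation. In Section 5, we study homotopy commutative diagrams and finish the proofs of both theorems. Section 6 contains examples and applications.

### 0.3 Notational conventions

We write $\mathrm{Ani}$ for the ∞-category of anima, $|\mathcal C|$ for the classifying anima of $\mathcal C$, and $\mathcal C^\natural$ for its idempotent completion. Morphisms inside a category are composed in **diagrammatic order**: $fg$ means first $f$, then $g$. Thus if $uv=1$, then $u$ is a split monomorphism and $v$ is a split epimorphism.

The *terms* of a finite linear combination are the basis elements with nonzero coefficient. Its *weight* is the sum of its coefficients.

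## 1 Cohomology of ∞-categories

This section compares the cohomology of an ∞-category with that of its localizations, its idempotent completion, and its homotopy category.

**Recollection 1.1.** Let $\mathrm{Tw}(\mathcal C)\to\mathcal C^{\mathrm{op}}\times\mathcal C$ be the left fibration classifying $\mathrm{Map}_{\mathcal C}$. Its objects are the morphisms of $\mathcal C$, and its morphisms have the form $f\to afb$. A *natural system* is a functor $M\colon\mathrm{Tw}(\mathcal C)\to\mathrm{Ab}$. We write $amb\in M(afb)$ for the image of $m\in M(f)$. Set
$$H^n(\mathcal C;M)=\mathrm{Ext}^n(\mathbb Z,M),$$
computed in $\mathrm{Fun}(\mathrm{Tw}(\mathcal C),\mathrm D(\mathbb Z))$. The condition $\operatorname{cd}\mathcal C\le1$ says that these groups vanish for all $M$ and all $n\ge2$. It is invariant under passing to $\mathcal C^{\mathrm{op}}$.

**Recollection 1.2** ([BW]). Let $\mathcal C$ be a 1-category. Then $H^*(\mathcal C;M)$ is computed by cochains $c(f_1,\dots,f_n)\in M(f_1\cdots f_n)$, which may be taken to be normalized. The coboundary of a 1-cochain $\beta$ is
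$$(f,g)\longmapsto\beta(f)g+f\beta(g)-\beta(fg),$$
and 1-cocycles are called *derivations*. Free categories have $\operatorname{cd}\le1$.

If $H^2(\mathcal C;-)=0$, then $\mathbb Z$ has a projective resolution of length one, so $\operatorname{cd}\mathcal C\le1$. In this case, derivations lift along surjections of natural systems. Indeed, the coboundary of an arbitrary lift is a 2-cocycle with values in the kernel, so the lift can be corrected.

**Notation 1.3.** For a morphism $f$ of a 1-category, $\mathrm{Fact}(f)$ is the category of pairs $(u,v)$ with $uv=f$. Its morphisms, which we call *edges*, are the triples $(u,t,v)$ with $utv=f$, written
$$t\colon(u,tv)\to(ut,v).$$
It has an initial object $\bot=(1,f)$ and a terminal object $\top=(f,1)$, and it is functorial in $f\in\mathrm{Tw}(\mathcal C)$. In particular, an edge $t\colon p\to q$ induces a functor $\mathrm{Fact}(t)\to\mathrm{Fact}(f)$ sending $\bot,\top$ to $p,q$. The forgetful functor $\mathrm{Fact}(f)\to\mathcal C$ is faithful and conservative, and it lifts factorizations uniquely.

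Comparisons of cohomology are controlled by anima of the kind appearing in the pushout formulas of [HRS].

**Lemma 1.4.** *Let $\phi\colon\mathcal C\to\mathcal D$ be a functor, and let $\Phi\colon\mathrm{Tw}(\mathcal D)\to\mathrm{Ani}$ be the left Kan extension of the terminal functor along $\mathrm{Tw}(\phi)$. For $f\colon x\to y$, the anima $\Phi(f)$ is the fiber over $f$ of the counit*
$$(\phi_!\phi^*\mathrm{Map}_{\mathcal D}(x,-))(y)\simeq|\mathcal D_{x/}\times_{\mathcal D}\mathcal C\times_{\mathcal D}\mathcal D_{/y}|\longrightarrow\mathrm{Map}_{\mathcal D}(x,y).$$
*Moreover, $H^n(\mathcal C;\phi^*M)\cong\mathrm{Ext}^n(\mathbb Z[\Phi],M)$, where $\mathbb Z[-]$ denotes chains.*

*Proof.* Left Kan extension along the left fibration gives an equivalence
$$\mathrm{Fun}(\mathrm{Tw}(\mathcal D),\mathrm{Ani})\simeq\mathrm{Fun}(\mathcal D^{\mathrm{op}}\times\mathcal D,\mathrm{Ani})_{/\mathrm{Map}_{\mathcal D}},$$
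whose inverse takes fibers. It sends $\Phi$ to $(\phi^{\mathrm{op}}\times\phi)_!\mathrm{Map}_{\mathcal C}$. Extending $\mathrm{Map}_{\mathcal C}$ in the first variable gives $(x,c)\mapsto\mathrm{Map}_{\mathcal D}(x,\phi c)$. Extending in the second then gives the stated formula. The last claim follows by adjunction. ∎

**Corollary 1.5.** *If $\phi^*\colon\mathrm{Fun}(\mathcal D,\mathrm{Ani})\to\mathrm{Fun}(\mathcal C,\mathrm{Ani})$ is fully faithful, then $H^*(\mathcal D;M)\cong H^*(\mathcal C;\phi^*M)$. Consequently:*

1. *One-dimensional ∞-categories have $\operatorname{cd}\le1$.*
2. *$\operatorname{cd}\mathcal C\le1$ if and only if $\operatorname{cd}\mathcal C^\natural\le1$.*

*Proof.* The counit is an equivalence, so $\Phi$ is terminal. This applies to sequences of localizations and to $\mathcal C\to\mathcal C^\natural$. In the latter case $\mathrm{Tw}(\phi)$ is fully faithful, so every natural system on $\mathcal C$ is a restriction. ∎

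**Proposition 1.6.** *If $\operatorname{cd}\mathcal C\le1$, then $\operatorname{cd}h\mathcal C\le1$, and every component of every mapping anima of $\mathcal C$ is acyclic.*

*Proof.* Apply Lemma 1.4 to $\phi\colon\mathcal C\to h\mathcal C$. Then $\Phi(f)$ is the classifying anima of $\mathcal C\times_{h\mathcal C}\mathrm{Fact}(f)$. The homotopy category of this pullback is $\mathrm{Fact}(f)$, which has an initial object. Hence $\Phi(f)$ is simply connected, and $Q=\mathrm{fib}(\mathbb Z[\Phi]\to\mathbb Z)$ has homology in degrees $\ge2$.

Consider the exact sequence
$$\mathrm{Ext}^{n-1}(Q,M)\to H^n(h\mathcal C;M)\to H^n(\mathcal C;\phi^*M)\to\mathrm{Ext}^n(Q,M)\to H^{n+1}(h\mathcal C;M).$$
Taking $n=2$ gives $H^2(h\mathcal C;-)=0$, so $\operatorname{cd}h\mathcal C\le1$. It follows that $\mathrm{Ext}^n(Q,M)=0$ for all $n\ge2$. If $Q$ were nonzero, taking $M$ to be its lowest nonzero homology would contradict this. Thus $Q=0$.

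Now fix $x$, and let $I$ be the fiber of the unit
$$\mathbb Z[\mathrm{Map}_{\mathcal C}(x,-)]\to\phi^*\mathbb Z[h\mathcal C(x,-)].$$
Since $Q=0$, the counit at $\mathbb Z[h\mathcal C(x,-)]$ is an equivalence. The triangle identity gives $\phi_!I=0$. If $I\neq0$, its lowest nonzero homology has the form $\phi^*N$. We obtain a nonzero map $I\to\phi^*N[n]$, which is impossible by adjunction. So $I=0$. ∎

## 2 Categories of factorizations

Here we show that the categories $\mathrm{Fact}(f)$ closely resemble finite linear orders. We use the following observation three times.

**Observation 2.1.** Let a group act on a set $S$ so that all orbits have the same cardinality. If $\mathbb Z[S]$ contains an invariant element of weight $1$, then the action is trivial. Indeed, the common cardinality is finite and divides the weight.

### 2.1 Flows and levels

Let $\mathcal C$ be a 1-category with $\operatorname{cd}\mathcal C\le1$. Let $P(f)$ and $V(f)$ be the free abelian groups on the edges and the objects of $\mathrm{Fact}(f)$. Let $\Omega(f)\subset V(f)$ consist of the elements of weight $0$.

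The boundary map $\partial\colon P\to\Omega$ is surjective, and $f\mapsto\top-\bot$ is a derivation with values in $\Omega$. By Recollection 1.2, there is a derivation $D$ with values in $P$ such that
$$\partial D(f)=\top-\bot .$$
We call any such $D$ a *flow*.

Write $p\le q$ if there is an edge $(u,t,v)\colon p\to q$, and in this case set $D(p,q)=uD(t)v$. The derivation rule gives $D(p,q)=D(\bot,q)-D(\bot,p)$, so this element does not depend on the edge. For $p\le m\le q$ we have
$$\partial D(p,q)=q-p,\qquad D(p,q)=D(p,m)+D(m,q).$$
Every term $p'\to q'$ of $D(p,q)$ comes from $\mathrm{Fact}(t)$, so it satisfies $p\le p'$ and $q'\le q$.

A *level* is an equivalence class of the preorder $\le$, regarded as a full subcategory. An edge *enters* a level if its target lies in that level and its source does not.

**Lemma 2.2.** *Let $D$ be a flow.*

1. *Suppose that $p\le m\le q$, and that the level $K$ of $m$ does not contain $p$. Then the part of $D(p,q)$ entering $K$ has weight $1$.*
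2. *The levels of $\mathrm{Fact}(f)$ form a finite linear order.*
3. *For an edge $t\colon p\to q$, the functor $\mathrm{Fact}(t)\to\mathrm{Fact}(f)$ meets every level between those of $p$ and $q$.*

*Proof.* No term of $D(m,q)$ enters $K$. A term of $D(p,m)$ with source in $K$ also has target in $K$. So (1) follows by summing the coefficients of the objects of $K$ in $\partial D(p,m)=m-p$. Item (3) follows from (1).

By (1), each level not containing $\bot$ is entered by a term of $D(f)$. Hence there are finitely many levels. Let $p'\to q'$ be such a term, and let $m$ be any object. Since $D(f)=D(\bot,m)+D(m,\top)$, either $q'\le m$ or $m\le p'\le q'$. Thus the level of $q'$ is comparable with every level. ∎

**Definition 2.3.** If the levels of $\mathrm{Fact}(f)$ are $K_0<\dots<K_n$, the *length* of $f$ is $\ell(f)=n$. An *atom* is a morphism of length $1$.

An edge $\top\to\bot$ is an inverse of $f$, so the morphisms of length $0$ are the isomorphisms. Composing with isomorphisms does not change length.

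### 2.2 Discreteness of mapping anima

**Theorem 2.4.** *Every ∞-category $\mathcal C$ with $\operatorname{cd}\mathcal C\le1$ is a 1-category.*

*Proof.* By Proposition 1.6, it suffices to prove that $\pi=\pi_1(\mathrm{Map}(x,y),f)$ is trivial for every $f\colon x\to y$. That proposition also shows that all these groups are perfect, and that Subsection 2.1 applies to $h\mathcal C$. We form $\mathrm{Fact}(f)$, $P$, $V$, and $\Omega$ in $h\mathcal C$.

We first construct a flow that remembers the action of $\pi$. Define a natural system on $\mathcal C$ by
$$\widetilde P(f)=\bigoplus_t\mathbb Z[\pi_0\mathrm{Map}_{\mathrm{Tw}(\mathcal C)}(t,f)],$$
where $t$ runs through representatives of the morphisms of $h\mathcal C$. There are surjections $\widetilde P\to P\to\Omega$. Since $H^2(\mathcal C;-)=0$, the extension $\Omega\to V\to\mathbb Z$ is induced from an extension $\widetilde P\to\widetilde V\to\mathbb Z$.

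For each object $x$, lift $(1,1)\in V(1_x)$ to $e_x\in\widetilde V(1_x)$, and set
$$\widetilde D(f)=fe_y-e_xf\in\widetilde P(f).$$
The morphisms $1_x\to f\leftarrow1_y$ of $\mathrm{Tw}(\mathcal C)$ are natural in $f\in\mathrm{Map}(x,y)$. Hence $\widetilde D(f)$ is $\pi$-invariant, and its image $D(f)\in P(f)$ depends only on the homotopy class of $f$. The formula shows that $D$ is a flow.

For $p=(u,v)\in\mathrm{Fact}(f)$, choose a homotopy $uv\simeq f$. Let $L_p,R_p\subset\pi$ be the images of the fundamental groups of the mapping anima at $u$ and at $v$. These subgroups commute with each other, and they are well defined up to simultaneous conjugation. If $p\le q$, then $R_q$ is conjugate to a subgroup of $R_p$. So the index of $R_q$ depends only on the level of $q$.

The anima $\mathrm{Map}_{\mathrm{Tw}(\mathcal C)}(t,f)$ is the fiber over $f$ of the map $(u,v)\mapsto utv$. Therefore the basis elements of $\widetilde P(f)$ above an edge $p\to q$ form a single $\pi$-orbit. For suitable choices of homotopies, its stabilizer is $L_pR_q$.

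We claim that $R_q=\pi$ and $L_q=1$ for all $q$. The first equation implies the second, since it makes $L_q$ central and $L_q$ is perfect. We argue by induction on the level, starting from $R_\bot=\pi$.

Let $K$ be a higher level. For each edge $p\to q$ entering $K$, we have $L_p=1$ by induction. So all orbits above these edges have the same cardinality $[\pi:R_q]$. The corresponding part of $\widetilde D(f)$ is invariant, and it has weight $1$ by Lemma 2.2(1). Observation 2.1 gives $R_q=\pi$.

This proves the claim, and in particular $\pi=L_\top=1$. ∎

### 2.3 Joints

From here to the end of Section 4, **$\mathcal C$ is an idempotent complete 1-category with $\operatorname{cd}\mathcal C\le1$**, and $D$ is a flow.

**Proposition 2.5.** *Each level $K$ of $\mathrm{Fact}(f)$ contains an object that is initial among the objects of level $\ge K$ and terminal among the objects of level $\le K$.*

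We call such an object a *joint*. Both $\bot$ and $\top$ are joints, and any edge between joints of the same level is invertible.

*Proof.* Suppose first that $\bot\notin K$. Let $m=(u,v)$ have level $\ge K$. An edge of $\mathrm{Fact}(u)$ is the same as a pair of edges $p\to q\to m$ in $\mathrm{Fact}(f)$. Keep the terms of $D(u)$ for which $p\to q$ enters $K$, and remember only $q\to m$. This defines
$$\alpha_m\in\bigoplus_{q\in K}\mathbb Z[\mathrm{Hom}(q,m)],$$
which has weight $1$ by Lemma 2.2(1).

For an edge $t\colon m\to m'$, we have $D(ut)=D(u)t+uD(t)$. The second summand contributes no edge entering $K$. Hence
$$\alpha_{m'}=\alpha_m t.\tag{2.1}$$

Let $m\in K$, and let $S$ be the finite nonempty set of terms of $\alpha_m$. For $t\in\mathrm{End}(m)$, equation (2.1) gives $S\subset St$. So $t$ permutes $S$ and preserves coefficients. Thus $\mathrm{End}(m)$ acts on $S$ through a finite permutation group.

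This group acts freely. Indeed, suppose that $st=s$ for some $s\colon q\to m$ in $S$, and choose $s'\colon m\to q$. Then $(s's)t=s's$, and $s's$ acts bijectively, so $t$ acts trivially. By Observation 2.1, the group is trivial.

It follows that $e=s's$ satisfies $et=e$ for every $t\in\mathrm{End}(m)$. In particular, $e$ is idempotent. It splits in $\mathcal C$, and hence in $\mathrm{Fact}(f)$, through an object $z_m\in K$. The equations $et=e$ imply that $\mathrm{Hom}(z_m,m)$ and $\mathrm{End}(z_m)$ are singletons. Any two objects of $K$ with trivial endomorphism monoids are isomorphic. Hence the $z_m$ are all isomorphic, and they are initial in $K$.

So every level has an initial object, the case $\bot\in K$ being clear. Dually, every level has a terminal object. These have trivial endomorphism monoids, so $K$ has a zero object $z$.

It remains to show that parallel edges $t,t'\colon z\to m$ agree, since the other assertion is dual. If $\bot\in K$, then $z\cong\bot$. Otherwise, let $s\colon q\to z$ be a term of $\alpha_z$. It is the only edge from $q$ to $z$, so $\alpha_zt=\alpha_zt'$ gives $st=st'$. As $s$ is a split epimorphism, $t=t'$. ∎

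**Lemma 2.6.** *Let $t\colon p\to m$ be an edge of $\mathrm{Fact}(f)$.*

1. *If $p$ and $m$ are joints of $K_i$ and $K_j$, then $\ell(t)=j-i$.*
2. *If $t$ is an atom, then either $p$ and $m$ have the same level, or they are joints of consecutive levels.*

*Proof.* In (1), the universal properties of joints identify $\mathrm{Fact}(t)$ with the full subcategory on $K_i\cup\dots\cup K_j$.

For (2), suppose that the levels differ. They are consecutive by Lemma 2.2(3). Let $K$ be the level of $m$, let $z$ be its joint, and let $i\colon z\to m$ be the unique edge. This is a split monomorphism. Choose a term $s\colon q\to m$ of $\alpha_m$. By (2.1), $s$ factors through $i$.

Write $p=(u,tv)$. In $D(ut)=D(u)t+uD(t)$, the first summand contributes no edge entering $K$. So $s$ comes from an edge $q'\to\top$ of $\mathrm{Fact}(t)$. The object $q'$ maps into $K$, so it lies in the upper level of $\mathrm{Fact}(t)$. Thus $s$ is a split epimorphism, and so is $i$.

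Therefore $i$ is invertible and $m$ is a joint. Dually, $p$ is a joint. ∎

## 3 Normal forms

The aim of this section is to present $\mathcal C$ in terms of its atoms and its groupoid core $\mathcal G$.

**Lemma 3.1.** *If $a$ is an atom and $gag'=a$ with $g,g'\in\mathcal G$, then $g$ and $g'$ are identities.*

*Proof.* The group of such pairs acts on $\mathrm{Fact}(a)$, preserving the levels $K_0<K_1$. We have
$$D(a)=D(g)ag'+gD(a)g'+gaD(g').$$
The outer summands lie inside $K_0$ and $K_1$, respectively. So the part of $D(a)$ entering $K_1$ is invariant, and it has weight $1$.

If $(u,t,v)$ enters $K_1$, then $u$ is a split monomorphism and $v$ is a split epimorphism. Hence the group acts freely on these edges. Now apply Observation 2.1. ∎

**Definition 3.2.** Choose a set $A$ of representatives for the atoms modulo composition with isomorphisms on both sides. Let $\mathcal T$ be obtained from $\mathcal G$ by freely adjoining the morphisms in $A$. Its morphisms, called *words*, have a unique expression
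$$w=g_0a_1g_1\cdots a_ng_n\qquad(a_i\in A,\ g_i\in\mathcal G).$$
We call $n$ the *length* of $w$, and write $\overline w$ for its value in $\mathcal C$. The word is *reduced* if $n=\ell(\overline w)$.

A *subword* of $w$ is a factor of $w$ in $\mathcal T$. It is *proper* if it is shorter than $w$. A *relator* is a nonreduced word all of whose proper subwords are reduced.

By Lemma 3.1, a word of positive length is the same as a composable sequence of atoms, up to moving isomorphisms between neighbors. So words of positive length with value $f$ correspond to isomorphism classes of chains of atoms from $\bot$ to $\top$ in $\mathrm{Fact}(f)$.

**Proposition 3.3.**

1. *Every morphism $f$ is the value of a unique reduced word $[f]$. A word is reduced if and only if it contains no relator.*
2. *Every relator has invertible value, and hence length at least $2$.*
3. *Relators occupying different intervals of positions in a word have no position in common.*
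4. *If $w,w'$ are composable reduced words, and $\overline{w'}$ is a split monomorphism or $\overline w$ is a split epimorphism, then $ww'$ is reduced.*

*Proof.* Consider a chain of atoms $\bot=p_0\to\dots\to p_n=\top$. By Lemma 2.6(2), exactly $\ell(f)$ steps change level. So the word is reduced precisely when the chain consists of one joint from each level.

Such a chain exists by Lemma 2.6(1), and it is unique up to isomorphism by the universal property of joints. Lemma 2.6(1) also shows that its subwords are reduced. On the other hand, a shortest nonreduced subword of a nonreduced word is a relator. This proves (1).

If the word is not reduced, take a maximal segment $p_i\to\dots\to p_j$, with $i<j$, inside a single level. Both ends are joints, so its composite is invertible. The corresponding subword is not reduced. For a relator it must be the whole word, which proves (2).

Next, observe the following:

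> (∗) A proper final subword of a relator, of positive length, is never a split monomorphism in $\mathcal C$.

Indeed, its value is a split epimorphism by (2). It is not invertible, because the subword is reduced.

For (3), neither relator can be a proper subword of the other. A partial overlap would be a proper final subword of one and an initial subword of the other, contradicting (∗).

For (4), suppose that $\overline{w'}$ is a split monomorphism. A relator in $ww'$ would have a proper final subword of positive length that is initial in $w'$. This again contradicts (∗). The other case is dual. ∎

**Notation 3.4.** Let $R$ be the set of relators of the form
$$r=a_1g_1a_2\cdots g_{n-1}a_n .$$
Every relator is uniquely of the form $hrh'$ with $r\in R$ and $h,h'\in\mathcal G$. We call the $g_j$ the *links* of $r$. For $0<j<n$, write $r=r_j^-g_jr_j^+$, where $r_j^-$ ends with $a_j$ and $r_j^+$ begins with $a_{j+1}$. We use the same symbols $r_j^\pm$ for their values.

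By Proposition 3.3, $\mathcal C$ is the quotient of $\mathcal T$ by the relations
$$r=\overline r\qquad(r\in R),\tag{3.1}$$
where $\overline r\in\mathcal G$ is regarded as a word of length $0$. We also need to recover a relator from a factorization through one of its links.

**Lemma 3.5.** *Let $r,r'\in R$, and let $g_j=st$ and $g'_k=s't'$ be factorizations in $\mathcal C$ of links of $r$ and $r'$. Suppose that $h,h'\in\mathcal G$ satisfy*
$$hr_j^-s=(r')_k^-s'\qquad\text{and}\qquad tr_j^+h'=t'(r')_k^+$$
*in $\mathcal C$. Then $(r,j,s,t)=(r',k,s',t')$, and $h,h'$ are identities.*

*Proof.* Call a word *marked* if it comes with a cut into two reduced words. Here we only remember the position of the cut among the atoms. Any relator in a marked word contains the two atoms adjacent to the cut. By Proposition 3.3(3), there is at most one. Replacing it by its value gives a shorter marked word. Hence each marked word has a unique sequence of reductions.

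By Proposition 3.3(4), we have a marked word
$$hr_j^-[s]\ \big|\ [t]r_j^+h'.$$
Its reductions first turn $[s][t]$ into $g_j$. So the last word of positive length in its sequence is $hrh'$, cut after the $j$-th atom.

By uniqueness of reduced words, the same marked word equals $(r')_k^-[s']\mid[t'](r')_k^+$. Thus $hrh'=r'$ and $j=k$. It follows that $r=r'$ and that $h,h'$ are identities. Cancelling in $\mathcal T$ gives $[s]=[s']$ and $[t]=[t']$. ∎

## 4 Ordering relators via derivations

We now prove the main implication of Theorem 0.1.

**Theorem 4.1.** *An idempotent complete 1-category $\mathcal C$ with $\operatorname{cd}\mathcal C\le1$ is one-dimensional.*

Suppose that $\overline r$ is a free generator of $\mathcal G$ that has not been used so far. Then imposing $r=\overline r$ amounts to inverting $r$. So we look for a filtered basis of $\mathcal G$ that contains every $\overline r$, and in which the links of $r$ are generated before $\overline r$ appears.

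### 4.1 Recollection on groups acting on trees

Subgroupoids are understood to contain all objects. We write $\mathcal H\langle B\rangle$ for the result of freely adjoining a family $B$ of isomorphisms between objects of a groupoid $\mathcal H$. A groupoid is *free* if its automorphism groups are free. Equivalently, it is the free groupoid on a graph. Subgroupoids of free groupoids are free.

A natural system $M$ on a groupoid is determined by the $\mathrm{Aut}(x)$-modules $M(1_x)$, where $\gamma$ acts by $m\mapsto\gamma m\gamma^{-1}$. Call $M$ *$\mathbb Q$-projective* if each of these is a projective $\mathbb Q[\mathrm{Aut}(x)]$-module.

**Recollection 4.2.** We use two theorems about an arbitrary group $\Gamma$.

1. If $\Gamma$ has cohomological dimension at most one over $\mathbb Z$, then $\Gamma$ is free [St, Sw].
2. Let $d\colon\Gamma\to N$ be a derivation into a projective $\mathbb Q\Gamma$-module. Then $N$, with the action $\gamma*n=\gamma n+d(\gamma)$, is the vertex set of a $\Gamma$-tree with finite edge stabilizers [DD, Theorem 5.4].

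**Lemma 4.3.** *Let $\mathcal K$ be a free groupoid, and let $\delta$ be a derivation on $\mathcal K$ with $\mathbb Q$-projective coefficients $M$. Set $\mathcal H=\{g\mid\delta(g)=0\}$. Then $\mathcal K=\mathcal H\langle B\rangle$ for some $B$.*

*Proof.* We may assume that $\mathcal K$ is connected. Fix an object $x$ and put $\Gamma=\mathrm{Aut}(x)$. Apply Recollection 4.2(2) to $d(\gamma)=\delta(\gamma)\gamma^{-1}$. We obtain a $\Gamma$-tree $Y$ with vertex set $M(1_x)$. Its edge stabilizers are trivial, since $\Gamma$ is torsion-free.

Send a morphism $g$ with source $x$ to the vertex $\delta(g)g^{-1}$. This map is $\Gamma$-equivariant, and $g,g'$ have the same image exactly when $g^{-1}g'\in\mathcal H$. Its image $U$ is therefore the fiber of $\mathcal H\to\mathcal K$ over $x$. Hence $U_{h\Gamma}\simeq\mathcal H$ over $\mathcal K$.

The anima $\mathcal K\simeq Y_{h\Gamma}$ is obtained by attaching 1-cells to the disjoint union of $\mathcal H$ and the classifying anima of the remaining vertex groups. Those groups are free. So $\mathcal K$ is obtained from $\mathcal H$ by attaching 0-cells and 1-cells.

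By connectedness, we can cancel the 0-cells against 1-cells. This gives an equivalence $\mathcal H\langle B\rangle\to\mathcal K$ that is the identity on objects, and hence an isomorphism. ∎

**Lemma 4.4.** *Let $\mathcal K=\mathcal H\langle B'\rangle$ be a free groupoid, and let $(k_i)$ be a family of its morphisms. Let $N$ be the $\mathbb Q$-linear natural system on $\mathcal K$ freely generated by elements $n_i\in N(k_i)$. Suppose that some derivation $\delta$ with values in $N$ vanishes on $\mathcal H$ and satisfies $\delta(k_i)=n_i$. Then $\mathcal K=\mathcal H\langle(k_i)\sqcup B\rangle$ for some $B$.*

*Proof.* We first show that $\mathcal H\langle(k_i)\rangle\to\mathcal K$ is faithful. Its fiber over $x$ is a graph. The vertices are the cosets $g\mathcal H$ of morphisms with source $x$. There is an edge from $g\mathcal H$ to $gk_i\mathcal H$ for each composable pair $(g,k_i)$.

Identify the rational 1-chains of this graph with $N(1_x)$ by $(g,k_i)\mapsto gn_i(gk_i)^{-1}$. Then $g\mathcal H\mapsto\delta(g)g^{-1}$ is a left inverse of the boundary map. So the graph is a forest, which proves faithfulness. Let $\mathcal L\subset\mathcal K$ be the image.

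Let $d\colon\mathcal K\to\Omega_{\mathcal K/\mathcal H}$ be the universal $\mathbb Q$-linear derivation vanishing on $\mathcal H$. Its target is free on $B'$. The map $N\to\Omega_{\mathcal K/\mathcal H}$ given by $n_i\mapsto dk_i$ has a retraction induced by $\delta$. Hence its cokernel $\Omega_{\mathcal K/\mathcal L}$ is $\mathbb Q$-projective.

The universal derivation into $\Omega_{\mathcal K/\mathcal L}$ vanishes exactly on $\mathcal L$. To see this, compare it with the derivation $g\mapsto g\mathcal L-1\mathcal L$ into the permutation module on cosets. Lemma 4.3 now gives $\mathcal K=\mathcal L\langle B\rangle$. ∎

### 4.2 A derivation that detects relators

**Lemma 4.5.** *The core $\mathcal G$ of $\mathcal C$ is a free groupoid.*

*Proof.* The group $\mathrm{Aut}(x)$ acts freely on
$$\mathrm{Hom}_{\mathrm{Tw}(\mathcal C)}(f,1_x)=\{(u,v)\mid ufv=1_x\},$$
since each such $u$ is a monomorphism. So evaluation at $1_x$ is an exact functor sending projective natural systems to projective $\mathbb Z[\mathrm{Aut}(x)]$-modules. Apply it to a projective resolution of $\mathbb Z$ of length one, and use Recollection 4.2(1). ∎

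After replacing $\mathcal C$ by an equivalent category with enough objects in each isomorphism class, we may choose $A$ so that **the sources and targets of its elements are pairwise distinct objects**.

Let $M(f)$ be the $\mathbb Q$-vector space with basis the triples $(u,r,v)$, where $r\in R$ and $u\overline rv=f$. This is a natural system on $\mathcal C$. Put $e_r=(1,r,1)\in M(\overline r)$.

**Lemma 4.6.** *There is a derivation $\delta$ on $\mathcal G$ with values in $M$ such that, for each $r\in R$ with links $g_j$,*
$$\delta(\overline r)=-e_r+\sum_j r_j^-\,\delta(g_j)\,r_j^+ .\tag{4.1}$$

*Proof.* For a word $w$, define $\rho(w)\in M(\overline w)$ by recording the relators used to reduce it. Explicitly, $\rho$ vanishes on reduced words, and
$$\rho(wrw')=\rho(w\overline rw')+\overline w\,e_r\,\overline{w'}\qquad(r\in R).$$
An interval occupied by a relator determines $w$, $r$, and $w'$ uniquely. Two different such intervals are disjoint, and reducing them in either order gives the same two contributions. So $\rho$ is well defined, by induction on length.

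Put $\kappa(f,g)=\rho([f][g])$. Reducing $w$ and $w'$ first shows that
$$\rho(ww')=\rho(w)\overline{w'}+\overline w\rho(w')+\kappa(\overline w,\overline{w'}).$$
Thus $\kappa$ pulls back to a coboundary on $\mathcal T$. Since every composable sequence in $\mathcal C$ lifts to $\mathcal T$, it follows that $\kappa$ is a 2-cocycle on $\mathcal C$. It is therefore the coboundary of some $\beta$. Then $\delta(w)=\rho(w)+\beta(\overline w)$ is a derivation on $\mathcal T$, and
$$\delta(r)-\delta(\overline r)=e_r.\tag{4.2}$$

Next we arrange that $\delta$ vanishes on $A$. Let $a\colon x\to y$ be in $A$, and let $(u,r,v)$ be a basis element of $M(a)$. If $(u\overline r,v)$ lies in the lower level of $\mathrm{Fact}(a)$, there is $t$ with $u\overline rt=1_x$ and $v=ta$. Then $(u,r,v)\in M(1_x)a$. If it lies in the upper level, then similarly $(u,r,v)\in aM(1_y)$.

So we can write $\delta(a)=am_y-m_xa$ with $m_x\in M(1_x)$ and $m_y\in M(1_y)$. Since the endpoints are pairwise distinct, a single family $(m_x)$ works for all $a\in A$. Subtract the derivation $w\mapsto\overline wm_y-m_x\overline w$ from $\delta$. This preserves (4.2), and now $\delta(A)=0$. Expanding $\delta(r)$ gives (4.1). ∎

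### 4.3 The depth filtration

For $g\in\mathcal G$, define the *depth* of a basis element $(u,r,v)$ of $M(g)$ to be $1+\ell(u)$. Depth is unchanged by composing with isomorphisms. Each such $u$ is a split monomorphism, so $\mathrm{Aut}(x)$ acts freely on the basis of $M(1_x)$. Hence the basis elements of depth $>n$ span a $\mathbb Q$-projective summand $M_{>n}$ of $M|_{\mathcal G}$.

Let $\nu(g)$ be the greatest depth of a term of $\delta(g)$, with $\nu(g)=0$ if $\delta(g)=0$. Set
$$\mathcal G_n=\{g\in\mathcal G\mid\nu(g)\le n\},\qquad R_n=\{r\in R\mid\nu(\overline r)=n\}.$$
Then $\mathcal G_n$ is the subgroupoid on which the projection of $\delta$ to $M_{>n}$ vanishes, and $\mathcal G=\bigcup_n\mathcal G_n$.

**Lemma 4.7.** *Let $r,r'\in R$.*

1. *Every link $g_j$ of $r$ satisfies $\nu(g_j)<\nu(\overline r)$. In particular, $R_0=\emptyset$.*
2. *Suppose that $\xi$ is a term of $\delta(\overline r)$ and $h\xi h'$ is a term of $\delta(\overline{r'})$, with $h,h'\in\mathcal G$. Then $r=r'$, and $h,h'$ are identities.*

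*Proof.* The basis elements on the right of (4.1) are $e_r$ and the elements $r_j^-\zeta r_j^+$, where $\zeta$ is a term of $\delta(g_j)$. The first has depth $1$. By Proposition 3.3(4), the others have depth $j+\operatorname{depth}(\zeta)\ge2$.

A term $\zeta=(u,r'',v)$ gives a factorization $g_j=u\cdot(\overline{r''}v)$. Applying Lemma 3.5 to these factorizations shows that the listed basis elements are pairwise distinct. So nothing cancels in (4.1), and (1) follows.

For (2), the case of depth $1$ reads $(h,r,h')=(1,r',1)$. The case of greater depth is Lemma 3.5 again. ∎

**Proposition 4.8.** *For each $n\ge1$, there is a set $B_n$ such that*
$$\mathcal G_n=\mathcal G_{n-1}\big\langle(\overline r)_{r\in R_n}\sqcup B_n\big\rangle .$$

*Proof.* The groupoid $\mathcal G_n$ is free by Lemma 4.5. Lemma 4.3, applied to the projection of $\delta$ to $M_{>n-1}$, shows that $\mathcal G_n$ is obtained from $\mathcal G_{n-1}$ by freely adjoining isomorphisms.

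Let $N$ be the $\mathbb Q$-linear natural system on $\mathcal G_n$ freely generated by elements $n_r\in N(\overline r)$ for $r\in R_n$. For each such $r$, choose a term $\xi_r$ of $\delta(\overline r)$ of depth $n$, and let $c_r\neq0$ be its coefficient. Define $\lambda\colon M|_{\mathcal G_n}\to N$ by
$$\lambda(h\xi_rh')=c_r^{-1}\,hn_rh'\qquad(h,h'\in\mathcal G_n),$$
and send all other basis elements to zero.

By Lemma 4.7(2), this map is well defined and $\lambda(\delta(\overline r))=n_r$. Since $\lambda$ kills all basis elements of depth less than $n$, the derivation $\lambda\circ\delta$ vanishes on $\mathcal G_{n-1}$. Now apply Lemma 4.4. ∎

### 4.4 Proof of Theorem 4.1

Choose a basis $B_0$ of the free groupoid $\mathcal G_0$, and set $B=\bigsqcup_nB_n$. Let $\mathcal F$ be the free category on the graph whose vertices are the objects of $\mathcal C$ and whose arrows are $A\sqcup B$. To begin with, we use 1-categorical localizations.

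We construct categories $\mathcal F_n$ and functors $\mathcal G_n\to\mathcal F_n\to\mathcal C$ whose composite is the inclusion. Start with $\mathcal F_0=\mathcal F[B^{-1}]$.

For $n\ge1$, each $r\in R_n$ has its links in $\mathcal G_{n-1}$. It therefore defines a morphism $\widetilde r$ of $\mathcal F_{n-1}$, whose image in $\mathcal C$ is the isomorphism $\overline r$. Set
$$\mathcal F_n=\mathcal F_{n-1}[\,\widetilde r^{\,-1}\mid r\in R_n].$$
The functor to $\mathcal C$ extends over $\mathcal F_n$. By Proposition 4.8, the functor from $\mathcal G_{n-1}$ extends to $\mathcal G_n$ by sending $\overline r$ to $\widetilde r$ and each element of $B_n$ to itself.

Let $\mathcal F_\infty=\operatorname{colim}_n\mathcal F_n$. The functor $\mathcal G\to\mathcal F_\infty$ and the arrows $A$ define a functor $\mathcal T\to\mathcal F_\infty$. It respects the relations (3.1), so it descends to $\mathcal C\to\mathcal F_\infty$. This is inverse to $\mathcal F_\infty\to\mathcal C$, because one composite fixes $\mathcal G$ and $A$, and the other fixes $\mathcal F$.

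Finally, perform the same localizations in $\mathrm{Cat}_\infty$. The result is a one-dimensional ∞-category with homotopy category $\mathcal C$. By Corollary 1.5 and Theorem 2.4 it is a 1-category, so it is equivalent to $\mathcal C$. ∎

## 5 Homotopy commutative diagrams

We next relate dimension to the functor $\mathrm{dia}_{\mathcal E}$. This also supplies the remaining part of Theorem 0.1, namely that one-dimensional categories are idempotent complete. Throughout, $\mathcal I$ is a small 1-category.

**Proposition 5.1.** *If $\mathcal I$ is one-dimensional, then $\mathrm{dia}_{\mathcal E}$ is full and essentially surjective for every $\mathcal E$.*

*Proof.* The free category $\mathcal F$ on a graph is also free as an ∞-category. So a diagram $\mathcal F\to h\mathcal E$ lifts by choosing a representative for each generating arrow. The anima of transformations $X\to Y$ is the equalizer of
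$$\prod_x\mathrm{Map}(Xx,Yx)\rightrightarrows\prod_{x\to y}\mathrm{Map}(Xx,Yy),$$
where the second product runs over the generating arrows. This gives fullness.

Now let $\mathcal I$ arise from $\mathcal F$ by a sequence of localizations. Then $\mathrm{Fun}(\mathcal I,\mathcal E)\subset\mathrm{Fun}(\mathcal F,\mathcal E)$ and $\mathrm{Fun}(\mathcal I,h\mathcal E)\subset\mathrm{Fun}(\mathcal F,h\mathcal E)$ are full subcategories. Since $\mathcal E\to h\mathcal E$ is conservative, the first is the preimage of the second. Both properties therefore pass to $\mathcal I$. ∎

**Proposition 5.2.** *If $\mathrm{dia}_{\mathcal E}$ is injective on isomorphism classes for every $\mathcal E$, then $\operatorname{cd}\mathcal I\le1$.*

*Proof.* Given a natural system $M$, define a $(2,1)$-category $\mathcal E$ with the same objects and morphisms as $\mathcal I$. Its only 2-cells are the automorphisms $\mathrm{Aut}(f)=M(f)$. The horizontal composite of $m\in M(f)$ and $m'\in M(g)$ is $mg+fm'$. Then $h\mathcal E=\mathcal I$.

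A normalized 2-cocycle $\kappa$ is the composition constraint of a pseudofunctor $s_\kappa\colon\mathcal I\to\mathcal E$ lifting the identity. By hypothesis, there is a pseudonatural equivalence $s_\kappa\simeq s_0$. Its components form an automorphism $\eta$ of $\mathrm{id}_{\mathcal I}$.

After composing with $s_0(\eta^{-1})$, we may assume that the components are identities. The naturality 2-cells then form a 1-cochain with coboundary $\pm\kappa$. Hence $H^2(\mathcal I;M)=0$. ∎

**Proposition 5.3.** *If $\operatorname{cd}\mathcal I\le1$ and $\mathrm{dia}_{\mathrm{Ani}}$ is essentially surjective, then $\mathcal I$ is idempotent complete.*

*Proof.* There is a connected anima $K$ with an idempotent $\varepsilon\colon K\to K$ in $h\mathrm{Ani}$ that does not split. This is due to Freyd and Heller [FH], and independently to Dydak and Minc.

Suppose that an idempotent $e\colon x_0\to x_0$ does not split in $\mathcal I$. Split it in $\mathcal I^\natural$ as
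$$x_0\xrightarrow{\,s_0\,}z\xrightarrow{\,i\,}x_0 .$$
For $u\colon z\to x$ in $\mathcal I^\natural$ and $f\colon x\to y$ in $\mathcal I$, call $(u,f)$ *singular* if there is $s\colon x\to z$ with $us=1_z$ and $f=suf$. No pair $(u,1_x)$ is singular, since $z$ is not isomorphic to an object of $\mathcal I$.

We claim that $(u,fg)$ is singular if and only if $(u,f)$ or $(uf,g)$ is. The "if" direction follows from the definition. Conversely, suppose that $us=1$ and $fg=sufg$. By Corollary 1.5 and Lemma 2.2(2), the factorizations $(s,ufg)$ and $(f,g)$ are comparable in $\mathcal I^\natural$. There are two cases.

- An edge $t\colon(s,ufg)\to(f,g)$ satisfies $st=f$. Then $t=uf$, so $(u,f)$ is singular.
- An edge $t\colon(f,g)\to(s,ufg)$ satisfies $uft=1$ and $g=tufg$. Then $(uf,g)$ is singular.

Set $X(x)=\coprod_{u\colon z\to x}K$. Let $f$ send the copy indexed by $u$ to the copy indexed by $uf$. It does so by $\varepsilon$ if $(u,f)$ is singular, and by the identity otherwise. By the claim, this defines a functor $X\colon\mathcal I\to h\mathrm{Ani}$.

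By hypothesis, $X$ lifts to $\mathrm{Ani}$. Since $\mathrm{Ani}$ is idempotent complete, $X(e)$ splits. But $X(e)$ maps the component indexed by $i$ to itself by $\varepsilon$. Restricting the splitting to this component splits $\varepsilon$, a contradiction. ∎

*Proof of Theorem 0.1.* Item (1) is Theorem 2.4. A one-dimensional ∞-category has $\operatorname{cd}\le1$ by Corollary 1.5, so it is a 1-category. It is idempotent complete by Propositions 5.1 and 5.3. The converse follows from (1) and Theorem 4.1. This proves (2), and (3) follows by Corollary 1.5(2). ∎

*Proof of Theorem 0.2.* The functor $\mathrm{dia}_{\mathcal E}$ is conservative, so fullness implies injectivity on isomorphism classes. Together with Proposition 5.1, this gives (1) ⇒ (2) ⇒ (3). Propositions 5.2 and 5.3 and Theorem 4.1 give (3) ⇒ (1).

For the last statement, injectivity for all $\mathcal E$ implies that $\mathcal I^\natural$ is one-dimensional, by Proposition 5.2 and Theorem 0.1. Conversely, suppose that $\mathcal I^\natural$ is one-dimensional. Two diagrams $\mathcal I\to\mathcal E$ extend to diagrams $\mathcal I^\natural\to\mathcal E^\natural$, and a transformation between them in the homotopy category extends as well. Lift it by Proposition 5.1 and restrict to $\mathcal I$. This proves fullness. ∎

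## 6 Examples and applications

Subsection 6.1 returns to colimits, and Subsection 6.2 treats categories without idempotents. In Subsection 6.3, we show that localizations must be iterated.

### 6.1 Localizations and pushouts

**Corollary 6.1.** *If $\operatorname{cd}\mathcal C\le1$, then every ∞-categorical localization of $\mathcal C$ is a 1-category. Every retract in $\mathrm{Cat}_\infty$ of a one-dimensional ∞-category is one-dimensional.*

*Proof.* The first claim follows from Corollary 1.5 and Theorem 2.4. Both conditions in Theorem 0.1(2) pass to retracts. ∎

We can also identify the categories over which agreement up to homotopy is enough to glue diagrams.

**Corollary 6.2.** *The following are equivalent for a small 1-category $\mathcal A$:*

1. *$\mathcal A^\natural$ is one-dimensional.*
2. *Let $\mathcal B\leftarrow\mathcal A\to\mathcal C$ be any span of ∞-categories. Let $X\colon\mathcal B\to\mathcal E$ and $Y\colon\mathcal C\to\mathcal E$ be functors whose restrictions are isomorphic in $\mathrm{Fun}(\mathcal A,h\mathcal E)$. Then some functor $\mathcal B\sqcup_{\mathcal A}\mathcal C\to\mathcal E$ restricts to $X$ and $Y$ up to equivalence.*

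*Proof.* Such a functor exists exactly when $X|_{\mathcal A}\simeq Y|_{\mathcal A}$. Apply Theorem 0.2, taking $\mathcal B=\mathcal C=\mathcal A$ for (2) ⇒ (1). ∎

### 6.2 Categories without idempotents

Call a category *partially free* if it arises from a free category by inverting some of the generating arrows. For a monoid, this means being a free product of a free monoid and a free group. The *Hochschild dimension* of a 1-category is defined like $\operatorname{cd}$, using only coefficients pulled back from $\mathcal C^{\mathrm{op}}\times\mathcal C$.

**Corollary 6.3.** *Let $\mathcal C$ be a small 1-category.*

1. *If all idempotents of $\mathcal C$ are identities, then $\operatorname{cd}\mathcal C\le1$ if and only if $\mathcal C$ is partially free.*
2. *If all morphisms of $\mathcal C$ are both monic and epic, then $\mathcal C$ has Hochschild dimension at most one if and only if it is partially free.*

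*Proof.* The "if" directions follow from Corollary 1.5. In (1), $\mathcal C$ is idempotent complete and every split monomorphism is invertible. The first atom of a relator is a split monomorphism, so there are no relators. Thus $\mathcal C=\mathcal T$, and $\mathcal G$ is free by Lemma 4.5.

In (2), let $M$ be a natural system and set $N(x,y)=\bigoplus_{f\colon x\to y}M(f)$. By cancellation, the projections $N(x,y)\to M(f)$ are natural. So $M$ is a summand of the pullback of $N$. Hence $\operatorname{cd}\mathcal C\le1$, and (1) applies. ∎

**Example 6.4.** The monoid $\{1,e\}$ with $e^2=e$ has the walking retraction as its idempotent completion. So it has $\operatorname{cd}\le1$, although it is not one-dimensional.

Its square $\{1,e,e',ee'\}$ has monoid ring $\mathbb Z^4$, and hence Hochschild dimension zero. However, the factorizations $(e,e')$ and $(e',e)$ are incomparable. By Lemma 2.2, it does not have $\operatorname{cd}\le1$. Thus the two dimensions differ in general.

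### 6.3 One localization is not enough

Let $\mathcal C$ be obtained from the free monoid on $g,a,b$ by first inverting $g$, and then inverting $ag^nb$ for all $n\in\mathbb Z$. It is one-dimensional by construction.

**Proposition 6.5.** *The monoid $\mathcal C$ is not equivalent to $\mathcal F[S^{-1}]$ for any free category $\mathcal F$ and any set $S$ of morphisms.*

*Proof.* Let $G$ be the free group on $g$ and symbols $h_n$ for $n\in\mathbb Z$. For $\Sigma\subset\mathbb Z$, set
$$\mathcal C_\Sigma=\langle G,a,b\mid ag^nb=h_n\text{ for }n\in\Sigma\rangle,$$
so that $\mathcal C=\mathcal C_{\mathbb Z}$. The left-hand sides do not overlap. Hence elements have unique normal forms, and the pairs of letters $a,b$ that cancel do not depend on the order of reduction. The normal form of a split monomorphism contains no $b$, and that of a split epimorphism contains no $a$. So the group of units of $\mathcal C_\Sigma$ is $G$.

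Suppose that $\phi\colon\mathcal F[S^{-1}]\to\mathcal C$ is an equivalence. Let $M_a(f)$ be the $\mathbb Q$-vector space on the occurrences of $a$ in the normal form of $f$. This is a natural system: an occurrence is sent to itself if it survives reduction, and to zero otherwise. It vanishes on identities. Applying Corollary 1.5 to both presentations of $\mathcal C$ gives
$$\prod_eM_a(\phi(e))\cong H^1(\mathcal C;M_a)\cong M_a(g)\times M_a(a)\times M_a(b)=\mathbb Q,$$
where $e$ runs through the generating arrows of $\mathcal F$.

Thus $a$ occurs exactly once in all the normal forms of the $\phi(e)$, say for the arrow $e_a$. Similarly, $b$ occurs exactly once, for an arrow $e_b$. We have $e_a\ne e_b$. Otherwise, the homomorphism $\mathcal C\to\mathbb Z$ given by $a\mapsto1$, $b\mapsto-1$, $G\mapsto0$ would vanish on $\mathcal F$. Write
$$\phi(e_a)=k_1ak_2,\qquad\phi(e_b)=k_3bk_4\qquad(k_i\in G).$$

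Let $\Sigma$ be the set of $n$ for which some path $p_n$ in $\mathcal F$, from the target of $e_a$ to the source of $e_b$, satisfies $k_2\phi(p_n)k_3=g^n$. Reducing the word of a path only uses relations with $n\in\Sigma$. So sending generating arrows to their normal forms lifts $\phi$ to a functor $\mathcal F[S^{-1}]\to\mathcal C_\Sigma$.

Since $\mathcal C_\Sigma\to\mathcal C$ is bijective on units, this lift yields a section $\mathcal C\to\mathcal C_\Sigma$ fixing $G$, $a$, and $b$. All the relations $ag^nb=h_n$ therefore hold in $\mathcal C_\Sigma$. Hence $\Sigma=\mathbb Z$.

The groupoid completion of $\mathcal F$ is equivalent to that of $\mathcal C$, which is the free group on $g,a,b$. In this groupoid we have $p_n=\gamma^np_0$ for some automorphism $\gamma\neq1$. Path length extends to a functor from this groupoid to $\mathbb Z$. So the length of $p_n$ is an affine function of $n\in\mathbb Z$. Being nonnegative, it is constant. But the reduced word length of $\gamma^np_0$ in a free groupoid is unbounded, a contradiction. ∎
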